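# Exact results on interlayer pairing in the bilayer $t$–$J$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the doped bilayer $t$–$J$ model that hold for every system size. Without interlayer hopping, two holes in different planes bind for every $J_\perp>0$, whatever the in-plane couplings. Their lowest state is a nondegenerate $s$-like singlet of finite extent, and their binding energy is at least that of two free particles with contact attraction $J_\perp/4$. For $J_\perp>20t+5J$ the ground state is an $s$-like singlet at every even electron number, and in-plane pair correlations decay exponentially. With interlayer hopping we give explicit conditions under which the local singlet state has a single-electron gap and a spin gap at every doping, and hence no Fermi surface.

## I. Introduction

Interlayer exchange competes with in-plane $d$-wave pairing in coupled $t$–$J$ layers. Eder, Ohta and Maekawa [1] found on $2\times8$ and $2\times10$ clusters that increasing $J_\perp$ changes the two-hole ground state from $B_1$ ($d$-like) symmetry, with both holes mostly in one plane, to $A_1$ ($s$-like) symmetry, with one hole in each plane. Pairing on strong rungs had been proposed in Ref. [2]. Bohrdt *et al.* [3] later predicted strong interlayer binding for $t_\perp=0$ and $J\ll J_\perp$, using a string approximation and density-matrix renormalization on ladders and a $12\times4$ cylinder. Work on bilayer nickelates has given numerical evidence for interlayer pairing at finite doping [4,5].

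To our knowledge, neither hole binding at weak $J_\perp$ nor a pairing gap at finite doping has been proved for the infinite bilayer. We prove both. Our key result is that for $t_\perp=0$ the $s$-like pair needs no critical coupling to bind. We also establish the large-$J_\perp$ side of the crossover of Ref. [1] for all sizes and dopings.

The Hamiltonian is that of Ref. [1],

$$
H=K_A+K_B+J_\perp\sum_i\Big(\mathbf S_{iA}\cdot\mathbf S_{iB}-\frac{n_{iA}n_{iB}}4\Big)-t_\perp\sum_{i,\sigma}\big(\hat c^\dagger_{iA\sigma}\hat c_{iB\sigma}+{\rm H.c.}\big),
$$

where $K_A$ and $K_B$ are copies of

$$
K=-t\sum_{\langle ij\rangle,\sigma}\big(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm H.c.}\big)+J\sum_{\langle ij\rangle}\Big(\mathbf S_i\cdot\mathbf S_j-\frac{n_in_j}4\Big).
$$

Double occupancy is excluded, and $h=1-n$ is the hole number on a site. The index $i$ runs over the $\Omega=L^2$ rungs of a periodic square lattice with $L\ge3$. We take $t>0$, $J\ge0$ and $J_\perp>0$. The lowest energy with $N$ electrons is $E_N$. For $t_\perp=0$, $E(a,b)$ is the lowest energy with $a$ holes in plane $A$ and $b$ holes in plane $B$.

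## II. Equally doped planes

We begin with $t_\perp=0$, where the model is reflection positive between the planes. The method of this section is due to Lieb [6]. It was applied to spin systems by Lieb and Schupp [7], and to correlations and energy differences of Hubbard models by Tian [8].

Let $\Phi^\dagger_{ij}=\hat c^\dagger_{iA\uparrow}\hat c^\dagger_{jB\downarrow}-\hat c^\dagger_{iA\downarrow}\hat c^\dagger_{jB\uparrow}$ create an interlayer singlet.

**Theorem 1.** *Let $t_\perp=0$.*

*(a) The lowest state with $a=b$ is nondegenerate. It is a singlet with zero momentum and $A_1$ symmetry.*

*(b) For all $a,b$,*
$$E(a,b)\ge\tfrac12\big[E(a,a)+E(b,b)\big]+\frac{J_\perp(a-b)^2}{8\Omega}.$$

*(c) In the state of (a), with $0<a<\Omega$, the rung pair correlation $C(i-i')=\langle\Phi^\dagger_{ii}\Phi_{i'i'}\rangle$ is strictly positive, and*
$$|\langle\Phi^\dagger_{ij}\Phi_{i'j'}\rangle|^2\le C(i-i')\,C(j-j').$$

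*Proof.* For later use we treat the family

$$H_g=H+\Big(\frac{J_\perp}4-g\Big)\sum_ih_{iA}h_{iB},\qquad 0\le g\le \frac{J_\perp}4 .$$

Build the occupation basis of plane $B$ from $d^\dagger_{i\uparrow}=c^\dagger_{iB\downarrow}$ and $d^\dagger_{i\downarrow}=-c^\dagger_{iB\uparrow}$, and place all operators of plane $A$ to the left. A state is then a matrix $M$, with rows labelled by configurations of $A$, columns by those of $B$, and squared norm ${\rm tr}\,M^\dagger M$.

A number-conserving operator $X$ in plane $A$ acts as $M\mapsto XM$. The same expression in the $d$'s acts as $M\mapsto MX^T$. The matrix $K$ is real, symmetric and invariant under spin rotations, while $\mathbf S_{iB}$ has the matrix $-\mathbf S_i^T$. Therefore

$$
H_gM=KM+MK-J_\perp\sum_{i,\nu}S_i^\nu MS_i^\nu-g\sum_ih_iMh_i-\frac{J_\perp}4(\Omega-a-b)M, \tag{1}
$$

with $\nu=x,y,z$.

Let $M=\sum_\alpha s_\alpha|u_\alpha\rangle\langle v_\alpha|$ be the singular value decomposition of a normalized state. The states $M_+=(MM^\dagger)^{1/2}$ and $M_-=(M^\dagger M)^{1/2}$ are normalized and lie in the sectors $(a,a)$ and $(b,b)$. Inserting the three states into (1), the terms containing $K$ and the constants cancel in the combination

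$$
2\langle H_g\rangle_M-\langle H_g\rangle_{M_+}-\langle H_g\rangle_{M_-}=J_\perp\sum_{i,\nu}\Gamma(S_i^\nu)+g\sum_i\Gamma(h_i), \tag{2}
$$

where

$$
\Gamma(X)=\sum_{\alpha,\beta}s_\alpha s_\beta\big|\langle u_\alpha|X|u_\beta\rangle-\langle v_\alpha|X|v_\beta\rangle\big|^2\ge0 .
$$

Keep only $\alpha=\beta$ in $\Gamma(h_i)$. The differences $\langle u_\alpha|h_i|u_\alpha\rangle-\langle v_\alpha|h_i|v_\alpha\rangle$ add up over $i$ to $a-b$, so $\sum_i\Gamma(h_i)\ge(a-b)^2/\Omega$. This proves (b).

Now let $a=b$. Since (1) commutes with $M\mapsto M^\dagger$, the ground states are spanned by Hermitian matrices. If $M$ is one of these, (2) shows that $|M|$ is a ground state too. Thus $|M|-M$ is zero or a positive semidefinite ground state.

Every positive semidefinite ground state $W$ is definite. To see this, suppose $W\varphi=0$. The expectation value of the eigenvalue equation in $\varphi$ gives $WS_i^\nu\varphi=0$. The kernel of $W$ is therefore invariant under the spins and under $h_i=1-\frac43\mathbf S_i^2$. Applying the eigenvalue equation to $\varphi$ then gives $WK\varphi=0$. The $h_i$ distinguish all hole configurations, the spins act irreducibly for each of them, and the hopping connects them. Hence the kernel is trivial.

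It follows that every Hermitian ground state is positive or negative definite. Two such matrices cannot be orthogonal, so the ground state $W>0$ is unique. Translations, point group operations and spin rotations act as $W\mapsto UWU^\dagger$. They preserve positivity and therefore fix $W$. This proves (a), for every $g$.

Finally, $(X,Y)={\rm tr}(WXWY^\dagger)$ is a scalar product, and

$$\langle\Phi^\dagger_{ij}\Phi_{i'j'}\rangle=\sum_{\sigma,\sigma'}\big(\hat c^\dagger_{i\sigma}\hat c_{i'\sigma'},\,\hat c^\dagger_{j\sigma}\hat c_{j'\sigma'}\big).$$

Positivity and the Cauchy–Schwarz inequality give (c). ∎

At $t_\perp=0$ a two-hole ground state of $B_1$ symmetry must therefore have both holes in one plane. By (b), it is not the ground state at any chemical potential, however small $J_\perp$ is. This does not exclude in-plane $d$-wave order at finite doping, because two $B_1$ pairs can combine to $A_1$. By (c), no interlayer singlet pair correlation can exceed the on-rung $s$-wave correlations that bound it.

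## III. Two holes

Theorem 1(b) gives only a binding energy of order $1/\Omega$. We next obtain one that survives as $L\to\infty$. Let $\varepsilon>0$ be the unique solution of

$$
\frac4{J_\perp}=\frac1\Omega\sum_{\mathbf k}\frac1{\varepsilon+\omega_{\mathbf k}},\qquad \omega_{\mathbf k}=4t(2-\cos k_x-\cos k_y). \tag{3}
$$

This is the binding energy of two free, distinguishable particles with hopping $t$ and contact attraction $J_\perp/4$.

**Theorem 2.** *The following hold for all $L$, $t$, $J$ and $J_\perp>0$.*

*(a) For $t_\perp=0$,*
$$
2E(1,0)-E(0,0)-E(1,1)\;\ge\;\varepsilon\;\ge\;\frac{2\pi^2t}{e^{32\pi t/J_\perp}-1}. \tag{4}
$$

*(b) For $t_\perp=0$, the lattice distance $|r|$ between the holes in the lowest $(1,1)$ state satisfies*
$$\big\langle e^{2\kappa|r|}\big\rangle\le4,\qquad \kappa=\ln\Big(1+\tfrac14\sqrt{\varepsilon/t}\Big).$$

*(c) For any $t_\perp$, the binding energy $E_B=2E_{2\Omega-1}-E_{2\Omega}-E_{2\Omega-2}$ is at least $\varepsilon-2|t_\perp|$.*

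*Proof.* Let $t_\perp=0$. We compare $H$ with $H_0$, in which the contact attraction between holes has been removed. Write $E'$ for the lowest $(1,1)$ energy of $H_0$. The two Hamiltonians agree when there is at most one hole. Equation (2) with $g=0$ therefore gives

$$E'\le2E(1,0)-E(0,0). \tag{5}$$

It remains to show that restoring the attraction lowers $E'$ by at least $\varepsilon$.

Let $\Pi_r$ project onto in-plane separation $r$ of the two holes. For a real function $f$ put $F=\sum_rf(r)\Pi_r$. Only the hopping changes $r$, and only by one lattice step. Each plane contributes an operator of norm $t$ to a given step, so $\|\Pi_rH_g\Pi_{r'}\|\le2t$ for neighboring $r,r'$.

If $\Psi$ is a normalized eigenstate of $H_g$ with energy $E$, and $\rho(r)=\|\Pi_r\Psi\|^2$, then

$$
\langle F\Psi|H_g-E|F\Psi\rangle=\tfrac12\big\langle[F,[H_g,F]]\big\rangle\le2t\sum_{\langle rr'\rangle}\big[f(r)-f(r')\big]^2\sqrt{\rho(r)\rho(r')}. \tag{6}
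$$

Take for $\Psi$ the ground state $W>0$ of $H_0$. In terms of the scalar product of Sec. II, $\rho(r)=\sum_i(h_{i+r},h_i)$. The Cauchy–Schwarz inequality gives

$$\rho(r)\le\rho(0)\qquad\text{for all }r. \tag{7}$$

This is the only information about the spin background that we need.

In this sector $H=H_0-(J_\perp/4)\Pi_0$. Equations (6) and (7) then yield

$$
\langle F\Psi|H-E'|F\Psi\rangle\le\rho(0)\Big\{2t\sum_{\langle rr'\rangle}\big[f(r)-f(r')\big]^2-\frac{J_\perp}4f(0)^2\Big\}.
$$

The braces contain the energy of one particle with dispersion $\omega_{\mathbf k}$ in a contact potential. Choose $f$ to be its bound state, whose Fourier transform is $1/(\varepsilon+\omega_{\mathbf k})$. By (3), the braces equal $-\varepsilon\sum_rf(r)^2$. A second use of (7) gives $0<\|F\Psi\|^2\le\rho(0)\sum_rf(r)^2$. Hence

$$E(1,1)\le E'-\varepsilon. \tag{8}$$

Together with (5), this is the first inequality in (4).

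The right side of (3) is the sum over periodic images of the positive Green function of the infinite lattice. It is therefore at least the corresponding Brillouin zone integral. Using $\omega_{\mathbf k}\le2tk^2$ and restricting to $|\mathbf k|\le\pi$, we find

$$\frac4{J_\perp}\ge\frac1{8\pi t}\ln\Big(1+\frac{2\pi^2t}\varepsilon\Big),$$

which is the second inequality in (4).

For (b) we use an estimate of Agmon's type [9]. Let $\Psi$ now be the lowest $(1,1)$ state of $H$, and let $f(r)=e^{\kappa|r|}-1$. Since $f(0)=0$, the operators $H$ and $H_0$ have the same expectation value in $F\Psi$. By (8), the left side of (6) is at least $\varepsilon\langle f^2\rangle$.

On the right side use $2\sqrt{\rho\rho'}\le\rho+\rho'$, together with $|f(r)-f(r')|\le(e^\kappa-1)e^{\kappa|r|}$ at either end of a bond. This gives

$$\varepsilon\langle f^2\rangle\le4t(e^\kappa-1)^2\big\langle(f+1)^2\big\rangle=\frac\varepsilon4\big\langle(f+1)^2\big\rangle .$$

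The triangle inequality implies $\langle f^2\rangle\le1$, and then $\langle(f+1)^2\rangle\le4$.

For (c), the interlayer hopping vanishes on undoped states and has norm $|t_\perp|$ on one-hole states. Its expectation value in any $(1,1)$ state is zero. It thus lowers $E_{2\Omega-1}$ by at most $|t_\perp|$, while $E(1,1)$ remains an upper bound for $E_{2\Omega-2}$. ∎

No spin gap or quasiparticle picture has been assumed. The theorem includes weakly coupled planes, $J_\perp\ll J$, where the rung singlet background of Ref. [3] is unavailable. For the two-leg ladder, the same proof with $\omega_k=4t(1-\cos k)$ gives $\varepsilon\ge\sqrt{16t^2+J_\perp^2/16}-4t$.

## IV. Local singlet state

We now allow arbitrary doping and interlayer hopping. For $t=J=0$ and $J_\perp>2|t_\perp|$, every rung is empty or holds a singlet in the ground states with even $N$ [1]. These states are macroscopically degenerate, and the motion of the empty rungs is expected to make the spectrum gapless. The usual stability theorems for gapped ground states therefore do not apply.

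Put $\bar E_N=E_N$ for even $N$, and $\bar E_N=\frac12(E_{N-1}+E_{N+1})$ for odd $N$. Define

$$m_0=\tfrac12J_\perp-|t_\perp|-\tfrac52J$$

and

$$
\Delta_e=m_0-12t,\quad \Delta_s=m_0-33t-6J,\quad \Delta_p=m_0-10t,\quad \Delta_p'=\tfrac18J_\perp-10t .
$$

**Theorem 3.** *Each of the following holds for all $L$ and all dopings whenever the $\Delta$ in it is positive.*

*(a) For odd $N$, $E_N\ge\bar E_N+\Delta_e$.*

*(b) Every state with $N$ electrons and total spin $S$ has energy at least $\bar E_N+2S\Delta_s$.*

*(c) For $t_\perp=0$ and $N=2\Omega-a-b$, $E(a,b)\ge\bar E_N+|a-b|\Delta_p$.*

*(d) For $t_\perp=0$ and arbitrary $J$, $E(a,b)\ge\frac12[E(a,a)+E(b,b)]+|a-b|\Delta_p'$.*

Part (c) and Theorem 1 show that, for $t_\perp=0$ and $J_\perp>20t+5J$, the ground state at every even $N$ is the nondegenerate $A_1$ singlet. Part (b) gives a spin gap of at least $J_\perp-2|t_\perp|-66t-17J$ at every even $N$. Its leading term is exact at $t=J=0$ for $0<N<2\Omega$.

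The proof regroups imaginary-time histories around charged world lines. This idea appears in Ref. [10]. Grover [11] recently used it to prove the Mott gap of the repulsive Hubbard model, and the spin gap of the attractive one, at strong coupling. His lines do not branch, and his spin gap is obtained at fixed chemical potential. Our lines can branch, because a rung triplet can split into two singly occupied rungs, and we need a bound at fixed $N$. The following lemma handles both points.

Let each rung carry a charge $q_i$ with values in $\mathbb Z$ or $\mathbb Z_2$; in the latter case $|q_i|$ is $0$ or $1$. Suppose $Q=\sum_iq_i$ is conserved, and write $H=D+\sum_eV_e$. Here $D$ commutes with all $q_i$. Each *move* $V_e$ is the block of one in-plane bond term with prescribed initial and final charges on its two rungs, both of which change.

**Lemma.** *Fix $N$ and $Q\ne0$. Suppose there are constants $E_*$ and $m\ge R$ with these properties.*

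*(i) For each rung and each $q\neq0$, the norms of the moves acting on that rung with initial charge $q$ add up to at most $R|q|$.*

*(ii) If, in a state of this sector, a set $\mathcal F$ of rungs has sharp nonzero charges adding up to $Q$, then $\langle H\rangle\ge E_*+m\sum_{i\in\mathcal F}|q_i|$.*

*Then $H\ge E_*+(m-R)|Q|$ in this sector.*

*Proof.* Let $P$ project, within the sector, onto one pattern of all the charges. Expand $Pe^{-\tau H}P$ in powers of the moves. This Dyson series converges absolutely in finite volume.

Each term fixes all charges at all times. Call a maximal time interval of constant nonzero charge on a rung a *segment*. Link two segments if they end on the same move. Let $\gamma$ consist of all connected components that touch time $0$ or time $\tau$, including their moves.

The charge of each component is conserved, so every other component is neutral. Thus $\gamma$ carries charge $Q$ at all times. Writing $\mathcal F(s)$ for its rungs at time $s$, we have

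$$\ell(\gamma)=\int_0^\tau ds\sum_{i\in\mathcal F(s)}|q_i|\;\ge\;|Q|\tau .$$

Fix $\gamma$, with moves $e_1,\dots,e_n$ at times $s_1<\dots<s_n$. The histories with this $\gamma$ are exactly those that contain these moves and have no other move on a rung of $\mathcal F(s)$ at any time $s$. Summing the other moves between $s_k$ and $s_{k+1}$ gives

$$P_k\,e^{-(s_{k+1}-s_k)P_kHP_k},$$

where $P_k$ fixes the charges on $\mathcal F(s)$ in that interval, $s_0=0$ and $s_{n+1}=\tau$. Property (ii) bounds the norm of each such factor. Therefore

$$
\|Pe^{-\tau H}P\|\le e^{-\tau E_*-(m-R)|Q|\tau}\sum_\gamma e^{-R\ell(\gamma)}\prod_{e\in\gamma}\|V_e\|, \tag{9}
$$

where the sum includes integration over the times of the moves. All fermion signs are contained in the operators whose norms we have taken.

We claim that the sum in (9) is at most $1$. Reconstruct $\gamma$ one segment at a time. Start with the open ends at times $0$ and $\tau$, and choose the next open end by a fixed rule. Suppose it has charge $q$. Follow its rung, and let $u$ be the distance to the next move already recorded on that rung, or to the time boundary if there is none.

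The segment either ends there, or ends earlier on a new move, whose other charged legs become open ends. The total weight of these alternatives is at most

$$
e^{-R|q|u}+R|q|\int_0^ue^{-R|q|s}\,ds=1 .
$$

Here we used (i). It applies in both time directions, because the moves come in adjoint pairs.

By induction, the total weight of all records after any number of steps, finished or not, is at most $1$. Each $\gamma$ is finished after finitely many steps, and different $\gamma$'s have different records. This proves the claim.

A ground state of the sector has a nonzero component in some pattern $P$. Letting $\tau\to\infty$ in (9) proves the lemma. ∎

*Proof of Theorem 3.* We use three charges: the rung electron number modulo $2$ for (a), twice the rung $S^z$ for (b), and $n_{iA}-n_{iB}$ for (c) and (d). The statements are trivial for $Q=0$. In (b) we take the member of the multiplet with $S^z=S$.

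We first check (i). In the occupation basis a hopping move has entries $0$ and $\pm t$. If it has at most $c$ nonzero entries per column and $c'$ per row, its norm is at most $t\sqrt{cc'}$. Each rung has four neighbors.

- **Parity.** An odd rung next to an even one has a single move, with $c=c'=1$. Two odd rungs have a single move, with $c,c'\le2$. Thus $R=12t$.

- **Plane imbalance.** The move $(1,0)\to(0,1)$ has $c=c'=1$. The move $(1,-1)\to(0,0)$ has $c=2$ and $c'=1$. These are the only moves for charge $1$, and charge $-1$ is equivalent. Thus we may take $R=10t>4(1+\sqrt2)t$.

- **Spin.** Consider the hopping move $(q,q')\to(q-1,q'+1)$. It can have $c=2$ only if $q-q'=2$, and $c'=2$ only if $q=q'$. It vanishes for $(q,q')=(-1,1)$. A rung of charge $1$ can give a unit to $q'=-2,-1,0,1$, or receive one from $q=0,1,2$. The norms add up to at most $(4+3\sqrt2)t$ per bond. Transverse exchange adds three moves of norm at most $J/2$. A rung of charge $2$ has at most four hopping moves of norm at most $\sqrt2t$, and three exchange moves of norm at most $J$. Negative charges follow by spin reversal. Thus $R=33t+6J$ suffices.

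Next we check (ii) for (a)–(c), with $E_*=\bar E_N$ and $m=m_0$. Each rung of $\mathcal F$ holds exactly $|q_i|$ electrons. The number $k$ of its singly occupied rungs has the parity of $N$.

Construct a trial state as follows. Keep the reduced density matrix outside $\mathcal F$, and put every doubly occupied rung of $\mathcal F$ into the singlet. Turn a uniformly random subset of the singly occupied rungs into singlets, and empty the rest. The subset has $k/2$ elements for even $k$. For odd $k$ it has $(k\pm1)/2$ elements with equal probability. The mean energy of the result is at least $\bar E_N$.

We compare it with the original energy term by term.

1. Terms not touching $\mathcal F$ are unchanged.
2. In-plane hopping that touches $\mathcal F$ has zero expectation value in both states, because the rung electron numbers on $\mathcal F$ are sharp.
3. The rung terms decrease on average by at least $J_\perp/2-|t_\perp|$ for each singly occupied rung. They decrease by $J_\perp$ for each doubly occupied rung, which was a triplet.
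4. In-plane exchange that touches $\mathcal F$ is nonpositive in the new state. In the old state it is at least $-5J/2$ per electron in $\mathcal F$. Indeed, for a spin coupled to $z\le4$ others, addition of angular momenta gives $\sum_j(\frac14-\mathbf S_0\cdot\mathbf S_j)\le(z+1)/2$.

The energy has thus decreased by at least $m_0\sum_{\mathcal F}|q_i|$, which is (ii).

For (d) we use (2) instead. On a rung of $\mathcal F$, the operator $h_i$ equals $1$ on all the $u_\alpha$ and $0$ on all the $v_\alpha$, or conversely. Hence $\Gamma(h_i)=1$. Property (ii) follows with $E_*=\frac12[E(a,a)+E(b,b)]$ and $m=J_\perp/8$. The lemma now gives all four statements. ∎

These gaps control the correlation functions, even though excitations carrying none of the three charges may be gapless.

**Corollary.** *In any ground state of $H-\mu N$, the following decay exponentially with distance, with constants independent of $L$ and $\mu$:*

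- *the one-electron density matrix, if $\Delta_e>0$;*
- *the spin correlation function, if $\Delta_s>0$;*
- *the correlation function of any local in-plane pair operator, including the $d_{x^2-y^2}$ one, if $t_\perp=0$ and either $\Delta_p>0$ or $\Delta_p'>0$.*

*Proof.* By Theorem 3, the ground state $\Psi$ has $Q=0$ for the relevant charge. All states with $Q\ne0$ lie at least $\Delta$ above it. Let $X$ and $Y$ be local operators that change $Q$, with disjoint supports at distance $r$. In the spin case we take $S^\pm$, which suffices because $\Psi$ is a singlet.

We follow Hastings and Koma [12]. Let $G(s)$ be the expectation value of the commutator of $X(s)$ and $Y$, or of their anticommutator for fermionic operators. The Lieb–Robinson bound [12] states that $|G(s)|\le c\,e^{-r}(e^{v|s|}-1)$. The constants $c,v$ are independent of $L$, and $\mu$ only multiplies $X(s)$ by a phase.

Both $X\Psi$ and $Y\Psi$ lie above the gap. Hence

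$$G(s)=\int e^{-i\omega s}\,d\nu_1(\omega)-\int e^{i\omega s}\,d\nu_2(\omega),$$

where $\nu_1$ and $\nu_2$ are supported on $\omega\ge\Delta$. Each has total mass $\langle XY\rangle$ and total variation at most $\|X\|\|Y\|$. It follows that

$$
\frac i{2\pi}\int\frac{ds}s\,e^{-\lambda s^2}G(s)=\frac12\int{\rm erf}\Big(\frac\omega{2\sqrt\lambda}\Big)(d\nu_1+d\nu_2)=\langle XY\rangle+O\big(e^{-\Delta^2/4\lambda}\big).
$$

Choose $\lambda=v\Delta/r$. On the left use the Lieb–Robinson bound for $|s|<r/2v$, and $|G|\le2\|X\|\|Y\|$ otherwise. This gives $\langle XY\rangle=O(e^{-r/2}+e^{-\Delta r/4v})$. ∎

For $J_\perp>2|t_\perp|+24t+5J$, the momentum distribution of any infinite-volume limit of these ground states is therefore real analytic. There is no Fermi surface, and in particular no hole pocket with a Fermi edge at $(\pi,\pi)$. The tendency towards such pockets in Ref. [1] was seen for $J_\perp<2t_\perp$, so the two results do not conflict.

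## V. Summary and Discussion

We have obtained size-independent results on the interlayer-dominated state of the bilayer $t$–$J$ model. For $t_\perp=0$, the $s$-like interlayer pair is bound and exponentially localized for every $J_\perp>0$. The crossing with the in-plane $d$-like pair therefore does not mark the onset of interlayer binding. At every even electron number, the last level crossing into the $A_1$ state occurs at or below $J_\perp=20t+5J$. Above this value, or above $J_\perp=80t$ for arbitrary $J$, in-plane pair order is absent at every chemical potential. The single-electron gap and the spin gap persist for $t_\perp\neq0$ under the conditions of Theorem 3.

Several questions remain open. We have not proved superconducting long-range order, or the existence of the $d$-wave regime in the infinite system. The symmetry statements require $t_\perp=0$. The thresholds of Theorem 3 lie far above the couplings of real materials, so they do not locate the crossover seen in the clusters.

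The bound (4) holds at all couplings, but for $t\gg J_\perp$ it is much smaller than the numerical binding energies of Ref. [3]. It also uses the rung term $-J_\perp n_{iA}n_{iB}/4$, which belongs to the $t$–$J$ model but is omitted in some studies [5]. Without that term, Eq. (5) still shows that the binding energy is nonnegative. A size-independent positive bound from the spin exchange alone would be the natural next step.
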